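\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}_{-s}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Law}{\mathbf{P}}
\newcommand{\ELaw}{\mathbf{E}}
\newcommand{\f}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unique ergodicity of the GLE with power-law memory]{A short proof of unique ergodicity for the Generalized Langevin Equation with power-law memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

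\begin{document}

\begin{abstract}
The generalized Langevin equation (GLE) models a particle in a fluid with memory. When the memory kernel is an infinite sum of exponentials decaying like $t^{-\alpha}$, the GLE in a potential well has an infinite-dimensional Markovian form. Glatt-Holtz, Herzog, McKinley and Nguyen showed that this system preserves an explicit Gibbs measure, and that it has no other invariant probability measure in the diffusive regime $\alpha>1$. We give a short, self-contained proof of their theorem. It compares two initial conditions by adding to one solution an explicit path whose position and velocity vanish after time one. No estimate on the long-time growth of solutions is needed, and two hypotheses on the potential can be dropped. In a separate section we combine the same construction with time reversal to obtain uniqueness for $\alpha\in(0,1]$ as well, a case those authors left open.
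\end{abstract}

\maketitle

\section{Introduction}

A microparticle suspended in a viscoelastic fluid, such as mucus or cytoplasm, feels a drag that depends on its past motion \cite{MW}. If this memory fades like $t^{-\alpha}$, a free particle is asymptotically diffusive for $\alpha>1$ and subdiffusive for $\alpha<1$ \cite{MN}. When the particle is held in a potential well, one expects its long-time statistics to be those of thermal equilibrium, whatever the memory. This paper gives a simple proof of that statement for a standard Markovian model.

\subsection{The model and the main question}

Let $x(t)$ and $v(t)=\dot x(t)$ be the position and velocity of a particle of mass $m>0$, with viscous drag $\gamma>0$, in a potential $\Phi$. At unit temperature the generalized Langevin equation (GLE) reads
\begin{equation}\label{eq:GLE}
m\dot v(t)=-\gamma v(t)-\Phi'(x(t))-\int_{-\infty}^tK(t-r)v(r)\,dr+F(t)+\sqrt{2\gamma}\,\dot W_0(t),
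\end{equation}
where $F$ is a stationary Gaussian force with covariance $K$ \cite{Kubo}. If $K$ is a finite sum of exponentials, one auxiliary variable per exponential makes the dynamics Markovian, and the ergodic theory is well developed \cite{OP}. A power-law tail requires infinitely many. The question is then whether the Gibbs measure is still the only stationary distribution.

Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} proved that the Gibbs measure is invariant for every $\alpha>0$ and unique in the diffusive regime. They use the asymptotic coupling criterion of \cite{HMS}, with a feedback control that draws two positions together exponentially fast. This control must cancel the difference of the two nonlinear forces at all times. To show that its cost is finite, they need a Lyapunov function adapted to the diffusive regime, a tail bound for $\sup_t e^{-\eta t}\Phi(x(t))$, and a growth hypothesis on the increments of $\Phi'$. Herzog, Mattingly and Nguyen \cite{HMN} later treated more general kernels in a different framework, whose states are infinite pasts, and obtained a uniqueness theorem for stationary solutions when $\alpha>1/2$. For recent results on Markovian lifts with exponentially decaying kernels, see \cite{Ham}.

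Our proof closes the gap in position and velocity \emph{exactly}, by time one, along a path fixed in advance. The nonlinear force then enters the control only on $[0,1]$, where its continuity is enough. After time one the control is an explicit sum of decaying exponentials, and one application of the Cauchy--Schwarz inequality shows that it is square integrable. The theorems of Girsanov and Birkhoff finish the argument. We also shorten the proof of invariance by truncating the potential rather than the force, so that each approximation has an exact finite-dimensional Gibbs measure.

The ingredients have a history. Forcing the relevant coordinates to agree and paying for the remaining memory by Girsanov's theorem is the idea of the Gibbsian approach of \cite{EMS,BM}, which underlies \cite{HMN}. Couplings of kinetic equations whose difference follows a prescribed path were used by Guillin and Wang \cite{GW} for Harnack inequalities; see \cite{BWY} for asymptotic couplings with infinite memory. Our observation is that, for the present system, one such translation replaces all of the long-time estimates.

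Section~\ref{sec:results} states the results. Sections~\ref{sec:well}--\ref{sec:unique} contain the complete proof of the theorem of \cite{GHMN}, and they use no result from that paper. Section~\ref{sec:all}, which is not needed for that proof, extends uniqueness to all $\alpha>0$. Section~\ref{sec:discussion} lists what remains open.

\section{Notation and Summary of Results}\label{sec:results}

Given $\alpha,\beta>0$, let
\[
c_k=k^{-1-\alpha\beta},\qquad \lambda_k=k^{-\beta},\qquad K(t)=\sum_{k\ge1}c_ke^{-\lambda_kt},
\]
so that $K$ decays like $t^{-\alpha}$. The Markovian form of \eqref{eq:GLE} studied in \cite{GHMN} is
\begin{equation}\label{eq:sys}
\begin{aligned}
dx&=v\,dt,\\
m\,dv&=\Big(-\gamma v-\Phi'(x)-\sum_{k\ge1}\sqrt{c_k}\,z_k\Big)dt+\sqrt{2\gamma}\,dW_0,\\
dz_k&=(-\lambda_kz_k+\sqrt{c_k}\,v)\,dt+\sqrt{2\lambda_k}\,dW_k,\qquad k\ge1.
\end{aligned}
\end{equation}
Here $W_0,W_1,\dots$ are independent Brownian motions on a filtered probability space $(\Omega,\F,\{\F_t\},\Pb)$. The phase space is the Hilbert space $\Hs$ of sequences $X=(x,v,z_1,z_2,\dots)$ with
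\[
\|X\|^2=x^2+v^2+\sum_{k\ge1}k^{-2s}z_k^2<\infty .
\]

\begin{assumption}\label{as}
$\Phi\in C^\infty(\rbb)$, and there is $b>0$ such that $b(\Phi(x)+1)\ge x^2$ for all $x$. The parameters satisfy $1<2s<\alpha\beta$.
\end{assumption}

The condition on the parameters covers the diffusive, critical and subdiffusive regimes of \cite{GHMN}. Their diffusive condition is equivalent to
\begin{equation}\label{eq:D}
1<2s<(\alpha-1)\beta. \tag{D}
\end{equation}

\begin{proposition}\label{prop:well}
Under Assumption~\ref{as}, for every initial condition in $\Hs$, system \eqref{eq:sys} has a pathwise unique, global, adapted solution with continuous paths in $\Hs$.
\end{proposition}

We write $\PM_t$ for the Markov semigroup. We write $\Law_{X_0}$, respectively $\Law_\rho$, for the law on $C([0,\infty);\Hs)$ of the solution with initial point $X_0$, respectively initial law $\rho$. Define the Gibbs measure
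\[
\mu=\mu_x\times\mu_v\times\prod_{k\ge1}\nu,\qquad \mu_x(dx)\propto e^{-\Phi(x)}dx,\quad \mu_v=\mathcal N(0,1/m),\quad \nu=\mathcal N(0,1).
\]
It is a probability measure on $\Hs$ because $2s>1$.

\begin{theorem}\label{thm:inv}
Under Assumption~\ref{as}, $\mu$ is invariant for $\PM_t$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as} and Condition \eqref{eq:D}, $\mu$ is the unique invariant probability measure of \eqref{eq:sys}. Moreover, let $\f$ be a bounded Lipschitz function on $\Hs$, or a bounded Borel function of $(x,v)$. Then, for every initial condition,
\begin{equation}\label{eq:lln}
\lim_{T\to\infty}\frac1T\int_0^T\f(X(t))\,dt=\int\f\,d\mu\qquad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{GHMN}, invariance is proved under the additional hypothesis $\int|\Phi'|e^{-\Phi}dx<\infty$. Uniqueness is proved there under the further hypothesis $|\Phi'(x)-\Phi'(y)|\le|x-y|(f(x-y)+\Phi(x)^q)$, with $f$ locally bounded and $q>0$. Neither is needed here.
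\end{remark}

With one more argument, Condition \eqref{eq:D} can be removed from the uniqueness statement.

\begin{theorem}\label{thm:all}
Under Assumption~\ref{as} alone, $\mu$ is the unique invariant probability measure of \eqref{eq:sys}.
\end{theorem}

Throughout, $\Cyl$ denotes the class of functions $f(x,v,z_1,\dots,z_n)$ with $n\ge1$ and $f\in C_c^\infty(\rbb^{n+2})$. These functions are bounded and Lipschitz on $\Hs$, and their integrals determine a probability measure on $\Hs$.

\section{Well-posedness}\label{sec:well}

Since $2s<\alpha\beta$, we have $\sum c_kk^{2s}<\infty$. By Cauchy--Schwarz,
\[
\ell(X)=\sum_{k\ge1}\sqrt{c_k}\,z_k
\]
is a bounded linear functional on $\Hs$. The drift $G$ of \eqref{eq:sys} is therefore a bounded linear operator plus the term $-\Phi'(x)/m$ in the $v$ coordinate. In particular, $G$ is Lipschitz on balls. Since $\sum\lambda_kk^{-2s}<\infty$, the noise $w=(0,\sqrt{2\gamma}\,W_0/m,\sqrt{2\lambda_1}\,W_1,\dots)$ is a continuous $\Hs$-valued Wiener process. The system becomes
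\begin{equation}\label{eq:int}
X(t)=X(0)+\int_0^tG(X(r))\,dr+w(t).
\end{equation}
The operator appearing in It\^o's formula is $S+A$, where
\begin{align*}
S&=\frac\gamma m\Big(\frac1m\partial_v^2-v\partial_v\Big)+\sum_{k\ge1}\lambda_k\big(\partial_{z_k}^2-z_k\partial_{z_k}\big),\\
A&=v\partial_x-\frac1m\big(\Phi'(x)+\ell(X)\big)\partial_v+v\sum_{k\ge1}\sqrt{c_k}\,\partial_{z_k}.
\end{align*}

\begin{proof}[Proof of Proposition~\ref{prop:well}]
For each continuous path $w$, Picard iteration gives a unique maximal solution of \eqref{eq:int}. It is measurable in $(X(0),w)$ and adapted, and it is global unless it leaves every ball in finite time. To exclude explosion, let
\[
V(X)=1+\Phi(x)+\frac m2v^2+\frac12\sum_{k\ge1}k^{-2s}z_k^2,
\]
which is at least a positive multiple of $\|X\|^2$. The terms containing $\Phi'$ cancel in $(S+A)V$. Dropping the nonpositive terms gives
\[
(S+A)V\le-v\,\ell(X)+v\sum_{k\ge1}\sqrt{c_k}\,k^{-2s}z_k+\frac\gamma m+\sum_{k\ge1}\lambda_kk^{-2s}\le C(1+V).
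\]
Let $\sigma_R$ be the exit time from the ball of radius $R$. It\^o's formula \cite{DZ} and Gronwall's inequality give $\E V(X(t\wedge\sigma_R))\le(1+V(X(0)))e^{Ct}$. Hence $\Pb\{\sigma_R\le t\}=O(R^{-2})$ for each $t$, and the solution is global.
\end{proof}

As usual, pathwise uniqueness and the independence of the increments of $w$ yield the Markov property. They also allow any $\F_0$-measurable initial condition.

\section{Invariance of $\mu$}\label{sec:inv}

Choose $\theta_N\in C_c^\infty(\rbb;[0,1])$ equal to $1$ on $[-N,N]$. The $N$th \emph{truncated system} is \eqref{eq:sys} with $c_k$ replaced by $0$ for $k>N$, and with $\Phi$ replaced by
\[
\Phi_N=\theta_N\Phi+(1-\theta_N)\,x^2/b .
\]
An index $N$ marks the objects belonging to this system. In particular, $\mu^N$ is defined like $\mu$, with $\Phi_N$ in place of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
In the truncated system, $(x,v,z_1,\dots,z_N)$ is an autonomous diffusion with additive noise, whose drift has bounded derivatives of all positive orders. For such a diffusion and $f\in C_c^\infty(\rbb^{N+2})$, it is classical that $\PM_t^Nf$ is smooth, with spatial derivatives bounded locally uniformly in $t$, and that $\partial_t\PM^N_tf=(S_N+A_N)\PM_t^Nf$; see \cite{Kunita}.

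The marginal of $\mu^N$ on $\rbb^{N+2}$ has Gaussian tails and density proportional to $e^{-H_N}$, where $H_N=\Phi_N(x)+\frac m2v^2+\frac12\sum_{k\le N}z_k^2$. The Ornstein--Uhlenbeck operator $S_N$ is symmetric for this measure. The vector field $A_N$ is divergence free and satisfies $A_NH_N=0$, so it is antisymmetric. That is,
\begin{equation}\label{eq:ibp}
\int g\,(S_N+A_N)f\,d\mu^N=\int f\,(S_N-A_N)g\,d\mu^N,\qquad f,g\in C_b^2(\rbb^{N+2}).
\end{equation}
Taking $g=1$ and $\PM_t^Nf$ in place of $f$, we see that $\int\PM_t^Nf\,d\mu^N$ does not depend on $t$. Thus, for $f\in\Cyl$ and all large $N$,
\begin{equation}\label{eq:invN}
\int\PM_t^Nf\,d\mu^N=\int f\,d\mu^N .
\end{equation}

It remains to let $N\to\infty$. Since $\Phi_N\to\Phi$ pointwise and $\Phi_N\ge x^2/b-1$, we have $\mu^N\to\mu$ in total variation. Also $G_N\to G$ uniformly on balls, because $\Phi_N=\Phi$ on $[-N,N]$ and $\sum_{k>N}c_kk^{2s}\to0$.

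Fix $t$, and solve both systems with the same initial point and noise. On the ball of radius $1+\sup_{r\le t}\|X(r)\|$, let $\Lambda$ be the Lipschitz constant of $G$ and let $\varepsilon_N=\sup\|G_N-G\|$. Gronwall's inequality gives $\|X^N(r)-X(r)\|\le\varepsilon_Nte^{\Lambda t}$ for $r\le t$, up to the first time the left side equals $1$. For large $N$ the bound therefore holds on all of $[0,t]$. Hence $X^N(t)\to X(t)$ almost surely, and $\PM_t^Nf\to\PM_tf$ pointwise and boundedly. Passing to the limit in \eqref{eq:invN} proves the theorem.
\end{proof}

\section{Uniqueness of the invariant measure in the diffusive regime}\label{sec:unique}

Everything rests on the next proposition. It says that a solution can be translated to any other starting point, by a shift that dies out and at a cost $\int u^2dt$ in Girsanov's theorem. We first state it, then deduce Theorem~\ref{thm:main}, and finally prove it.

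\begin{proposition}\label{prop:shift}
Suppose that Assumption~\ref{as} holds. Let $X$ be a solution of \eqref{eq:sys}, and let $Y_0\in\Hs$ be $\F_0$-measurable with law $\eta$. There are continuous adapted processes $Y$ in $\Hs$ and $u$ in $\rbb$ with the following properties.
\begin{itemize}
\item[(a)] Almost surely, $\|Y(t)-X(t)\|\to0$ as $t\to\infty$, and $Y(t)$ and $X(t)$ have the same position and velocity for $t\ge1$.
\item[(b)] Almost surely, $u(t)\to0$ as $t\to\infty$. Under \eqref{eq:D}, $\int_0^\infty u^2dt<\infty$ almost surely.
\item[(c)] If $a>0$, $T\in(0,\infty]$, and $\Gamma$ is a Borel set of paths determined by the times up to $T$, then
\[
\Pb\Big\{Y\in\Gamma,\ \int_0^Tu^2dt<a\Big\}\le\big(e^a\,\Law_\eta(\Gamma)\big)^{1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\f$ as in the statement, and for a path $\omega$ let
\[
\f^*(\omega)=\limsup_{T\to\infty}\frac1T\int_0^T\f(\omega(t))\,dt .
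\]
By Theorem~\ref{thm:inv} and Birkhoff's theorem, this is a true limit $\Law_\mu$-almost surely. We recall why it is a function of the initial point. Put $g(X_0)=\ELaw_{X_0}\f^*$. As $\f^*$ is shift invariant, $g(\omega(t))$ is the conditional expectation of $\f^*$ given the path up to time $t$, so it converges to $\f^*$ in $L^2(\Law_\mu)$. Its $L^2$ norm is constant by stationarity. Thus $\f^*$ has the same norm as its orthogonal projection $g(\omega(0))$, and the two are equal.

Consequently there are a point $Y_0$ and a constant $c$ such that the set $\Gamma$ of paths whose time averages do not converge to $c$ satisfies $\Law_{Y_0}(\Gamma)=0$.

Let $X$ be any solution, and apply Proposition~\ref{prop:shift} with this $Y_0$. Taking $T=\infty$ and $a\to\infty$ in (c), and using (b), we get $\Pb\{Y\in\Gamma\}=0$. By (a), $\f(Y(t))-\f(X(t))\to0$. So the time averages of $\f(X(t))$ converge to $c$ almost surely.

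If $X(0)$ has an invariant law $\rho$, taking expectations gives $\int\f\,d\rho=c$. This applies in particular to $\mu$, which proves \eqref{eq:lln}. It also shows that $\int\f\,d\rho=\int\f\,d\mu$ for every bounded Lipschitz $\f$, whence $\rho=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Write $Y_0-X(0)=(\xi_x,\xi_v,\xi_1,\xi_2,\dots)$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
\[
p(t)=(\xi_x+\xi_vt)\chi(t),\qquad q_k(t)=e^{-\lambda_kt}\xi_k+\sqrt{c_k}\int_0^te^{-\lambda_k(t-r)}p'(r)\,dr .
\]
Since $|q_k|\le|\xi_k|+\sqrt{c_k}\int_0^1|p'|$, the path $h=(p,p',q_1,q_2,\dots)$ is continuous in $\Hs$. Define $Y=X+h$, so that $Y(0)=Y_0$. Because $q_k'=-\lambda_kq_k+\sqrt{c_k}\,p'$, the process $Y$ satisfies the equations for $x$ and $z_k$ in \eqref{eq:sys}. It satisfies the equation for $v$ with $dW_0$ replaced by $dW_0+u\,dt$, where
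\begin{equation}\label{eq:u}
\sqrt{2\gamma}\,u=mp''+\gamma p'+\Phi'(x+p)-\Phi'(x)+\ell(h),
\end{equation}
and $x=x(t)$ is the position of $X$. The process $u$ is continuous and adapted.

For $t\ge1$ we have $p(t)=0$ and $q_k(t)=e^{-\lambda_k(t-1)}q_k(1)$. Dominated convergence gives $\|h(t)\|\to0$, which is (a).

For $t\ge1$, formula \eqref{eq:u} reduces to $\sqrt{2\gamma}\,u(t)=\ell(h(t))$, which tends to $0$. By Cauchy--Schwarz,
\[
2\gamma\int_1^\infty u^2dt\le\|h(1)\|^2\int_0^\infty\sum_{k\ge1}c_kk^{2s}e^{-2\lambda_kt}\,dt=\frac{\|h(1)\|^2}{2}\sum_{k\ge1}k^{-1-(\alpha-1)\beta+2s}.
\]
The last series converges under \eqref{eq:D}, and $\int_0^1u^2dt$ is finite by continuity. This proves (b).

For (c), let $\tau=\inf\{t:\int_0^tu^2dr\ge a\}$ and
\[
Z=\exp\Big(-\int_0^\tau u\,dW_0-\frac12\int_0^\tau u^2dt\Big).
\]
Since $\int_0^\tau u^2dt\le a$, Novikov's criterion and Girsanov's theorem apply on $[0,\infty]$ \cite[Chapter VIII]{RY}. They show that $d\Qb=Z\,d\Pb$ is a probability measure which agrees with $\Pb$ on $\F_0$, and under which $W_0+\int_0^{\cdot\wedge\tau}u\,dt$, $W_1$, $W_2,\dots$ are independent $\{\F_t\}$-Brownian motions. Let $\widetilde Y$ be the solution driven by them and started at $Y_0$. Its law under $\Qb$ is $\Law_\eta$. By uniqueness for \eqref{eq:int}, $\widetilde Y=Y$ up to time $\tau$, and $\tau\ge T$ on the event in (c). The probability of that event is therefore at most
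\[
\Pb\{\widetilde Y\in\Gamma\}\le\big(\E Z^{-1}\big)^{1/2}\,\Qb\{\widetilde Y\in\Gamma\}^{1/2}.
\]
Finally, $Z^{-1}\le e^a\exp(\int_0^\tau u\,dW_0-\frac12\int_0^\tau u^2dt)$, so $\E Z^{-1}\le e^a$.
\end{proof}

This completes the proof of the theorem of \cite{GHMN}.

\section{Uniqueness in the critical and subdiffusive regimes}\label{sec:all}

Without \eqref{eq:D} the total cost of the translation may be infinite. However, the cost up to time $T$ is still $o(T)$, since $u(t)\to0$. By Proposition~\ref{prop:shift}(c), this is enough to transfer from $\Law_\mu$ any property that fails with probability exponentially small in $T$. We obtain such a property from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. The overall strategy is akin to the entropy arguments that identify stationary states of infinite systems as Gibbs states \cite{HS,FFL}.

\begin{lemma}\label{lem:conc}
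Suppose that Assumption~\ref{as} holds. For $f\in\Cyl$ and $\varepsilon>0$, there is $c>0$ such that
\[
\Law_\mu\Big\{\Big|\int_0^TSf(\omega(t))\,dt\Big|\ge\varepsilon T\Big\}\le4e^{-cT}\qquad\text{for all }T>0 .
\]
\end{lemma}

\begin{proof}
Let $J(x,v,z)=(x,-v,z)$. This map preserves $\mu$, and composition with it commutes with $S$ and anticommutes with $A$. Put $\widehat\PM_tg=(\PM_t(g\circ J))\circ J$. The truncated analogue $\widehat\PM^N_t$ has generator $S_N-A_N$. So for $f,g\in\Cyl$ and large $N$, identity \eqref{eq:ibp} shows that $\int(\PM^N_rf)(\widehat\PM^N_{t-r}g)\,d\mu^N$ does not depend on $r\in[0,t]$. Letting $N\to\infty$ as in Section~\ref{sec:inv} gives
\[
\int g\,\PM_tf\,d\mu=\int f\,\widehat\PM_tg\,d\mu,
\]
and this extends to bounded Borel $f$ and $g$. Thus the stationary process run backward is Markov with semigroup $\widehat\PM_t$. Equivalently, under $\Law_\mu$ the path $\widehat\omega(t)=J\omega(T-t)$, $0\le t\le T$, has the same law as $\omega$.

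For $f\in\Cyl$, let
\[
M^f(\omega)=f(\omega(T))-f(\omega(0))-\int_0^T(S+A)f(\omega(t))\,dt .
\]
By It\^o's formula, $M^f$ is the terminal value of a continuous martingale with quadratic variation at most $CT$, where $C=C(f)>0$. The exponential martingale inequality gives
\[
\Law_\mu\{|M^f|\ge\varepsilon T\}\le2e^{-\varepsilon^2T/(2C)}.
\]
By the first paragraph, the same bound holds for
\[
M^{f\circ J}(\widehat\omega)=f(\omega(0))-f(\omega(T))-\int_0^T(S-A)f(\omega(t))\,dt .
\]
The sum of these two quantities is $-2\int_0^TSf(\omega(t))\,dt$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\rho$ be an invariant probability measure, and let $X$ be a solution with initial law $\rho$.

\emph{Step 1: $\int Sf\,d\rho=0$ for all $f\in\Cyl$.} Enlarging $\F_0$ if necessary, apply Proposition~\ref{prop:shift} with $Y_0$ of law $\mu$. Part (c) with $a=cT/2$ and Lemma~\ref{lem:conc} give
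\[
\Pb\Big\{\Big|\frac1T\int_0^TSf(Y(t))\,dt\Big|\ge\varepsilon\Big\}\le\Pb\Big\{\frac1T\int_0^Tu^2dt\ge\frac c2\Big\}+2e^{-cT/4}.
\]
The right side tends to $0$ by (b). Since $Sf\in\Cyl$ is Lipschitz, (a) shows that $T^{-1}\int_0^TSf(X(t))\,dt\to0$ in probability. These averages are bounded and have mean $\int Sf\,d\rho$, which must therefore vanish.

\emph{Step 2: the variables $v,z_1,z_2,\dots$.} Fix $n$ and $g\in C_c^\infty(\rbb)$, and let $\sigma$ be the marginal of the finite signed measure $g(x)\rho$ on the coordinates $(v,z_1,\dots,z_n)$. Since $S$ does not act on $x$, Step 1 gives $\int S\psi\,d\sigma=0$ for $\psi\in C_c^\infty(\rbb^{n+1})$. By density, the same holds for Schwartz functions $\psi$. The Ornstein--Uhlenbeck semigroup $e^{tS}$ preserves the Schwartz class, so $\int e^{tS}\psi\,d\sigma$ does not depend on $t$. As $t\to\infty$, the function $e^{tS}\psi$ converges pointwise and boundedly to $\int\psi\,d(\mu_v\times\nu^n)$. Hence $\sigma=(\int g\,d\rho)\,\mu_v\times\nu^n$. As $g$ and $n$ are arbitrary, $\rho=\rho_x\times\mu_v\times\prod_{k\ge1}\nu$, where $\rho_x$ is the law of $x$.

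\emph{Step 3: the variable $x$.} For $g\in C_c^\infty(\rbb)$,
\[
d\big(mv\,g(x)\big)=\big[mv^2g'(x)-(\gamma v+\Phi'(x)+\ell(X))\,g(x)\big]dt+\sqrt{2\gamma}\,g(x)\,dW_0 .
\]
By Step 2, under $\rho$ the variables $v$ and $\ell(X)$ are centered Gaussians independent of $x$, and $mv^2$ has mean $1$. Taking expectations and using stationarity gives $\int(g'-\Phi'g)\,d\rho_x=0$. With $g=e^\Phi\psi$, this reads $\int\psi'e^\Phi d\rho_x=0$ for all $\psi\in C_c^\infty(\rbb)$. So $e^\Phi\rho_x$ is a multiple of Lebesgue measure, that is, $\rho_x=\mu_x$. Hence $\rho=\mu$.
\end{proof}

\section{Discussion}\label{sec:discussion}

In the diffusive regime, the whole uniqueness argument reduces to the convergence of one series, $\sum c_kk^{2s}/\lambda_k$, which bounds the cost of forgetting the initial memory. The potential plays no part after time one. Outside that regime the series diverges, but the cost per unit time still vanishes, and the time-reversal symmetry of the equilibrium dynamics makes this sufficient.

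Several questions are not addressed here. By Theorem~\ref{thm:all}, $\mu$ is ergodic for every $\alpha>0$, so \eqref{eq:lln} holds for $\mu$-almost every initial condition. We have proved it for \emph{every} initial condition only under \eqref{eq:D}. Our arguments give no rate of convergence to equilibrium. Finally, the control \eqref{eq:u} acts through the white noise in the velocity equation, so both uniqueness proofs require $\gamma>0$, whereas Sections~\ref{sec:well} and~\ref{sec:inv} do not.

\end{document}
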